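\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\usepackage[margin=1.3in]{geometry}
\newtheorem{mainThm}{Theorem}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\zpbr}{\breve{\mathbb{Z}}_p}
\newcommand{\qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
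\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\gr}{\mathrm{gr}}

\title[Special lifts of mod $p$ points]{Special lifts of mod $p$ points on Shimura varieties of parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study which mod $p$ points of a Shimura variety of Hodge type with connected parahoric level are themselves reductions of special points. If the group is quasi-split, we show that such points occur in every connected component of every isogeny class, that they fill the class exactly when its affine Deligne--Lusztig variety is zero-dimensional, and that an $\F_q$-point can be moved to one of them by an isogeny of degree $q^{O(1)}$. Our main result holds for all primes and all groups: the points that lift are described by a finite list which can be computed, and it is decidable whether a given point lifts. The key step is to show that the reduction map on the $p$-power Hecke orbit of a special point is $p$-adic semi-algebraic.
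\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of results}
\subsection{Introduction}
In \cite{LR}, Langlands and Rapoport give a conjectural description of the mod $p$ points of a Shimura variety, one isogeny class at a time. Progress on their conjecture has depended on a generalisation of the theorem of Honda and Tate: if the group $G$ is quasi-split at $p$, then some point of each isogeny class should lift to a special point, see \cite[Conjecture 1]{KMPS}.

For Shimura varieties of Hodge type this was proved by Kisin \cite{Ki17} at hyperspecial level and by Zhou \cite{Z} for residually split groups. Van Hoften \cite[Theorem 1]{vH}, building on an appendix by Zhou, proved it at parahoric level when $p>2$, the group is tamely ramified, $p\nmid|\pi_1(G^{\mathrm{der}})|$, and the inertia coinvariants of $\pi_1(G)$ are torsion free. Gleason--Lim--Xu \cite{GLX} weakened the last condition to connectedness of the parahoric. Uniformisation of isogeny classes is now known at all primes \cite{GLX,DvHKZ}.

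These theorems do not say \emph{which} points lift. Sometimes all of them do, as on the $\mu$-ordinary locus \cite{KZ} and for K3 surfaces of finite height \cite{IIK}. In general the isogeny cannot be omitted \cite{Oort,CCO}, and Kisin--Lam--Shankar--Srinivasan \cite{KLSS} show that the points of a Siegel modular variety that lift lie in finitely many central leaves. Their theorem bounds the set of these points but does not identify it. The difficulty is that the Tate module of a special lift may be any one of infinitely many lattices, and a point might only be reached from a lattice of very large conductor. In this article we remove that difficulty.

\subsection{Main results}\label{Sec:Main}
Let $(G,X)$ be a Shimura datum of Hodge type, let $p$ be any prime and put $k=\overline{\F}_p$. Let $U_p=\cG(\zp)$ be a \emph{connected} parahoric, which means that the parahoric group scheme $\cG$ is the full stabiliser of a point of the extended building. Under the hypotheses of \cite[Theorem 1]{vH} every parahoric is connected. Fix a small level $U^p$ away from $p$ and an embedding $\overline{\Q}\to\qpbar$, and let $\scrS$ be the integral model of level $U^pU_p$ of Pappas--Rapoport \cite{PR}.

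A point $x\in\scrS(k)$ gives an abelian variety $A_x$, and a Dieudonn\'e module $\D_x$ with tensors. Its isogeny class is the image of a map
\[
i_x:X_x(k)\times G(\mathbb{A}_f^p)\to\scrS(k),
\]
where $X_x$ is an affine Deligne--Lusztig variety. We say that a point \emph{lifts} if it is the reduction of a special point. Whether $i_x(y,g)$ lifts does not depend on $g$, and we let $Y_x\subset X_x(k)$ be the set of $y$ for which it does. The theorems recalled above assert that $Y_x$ is non-empty. Our first result refines this.

\begin{mainThm}\label{Thm:Refined}
Suppose that $G_{\qp}$ is quasi-split.
\begin{enumerate}
\item For every $x\in\scrS(k)$, the set $Y_x$ meets every connected component of $X_x$.
\item All points of the isogeny class of $x$ lift if and only if $\dim X_x=0$.
\item There is a constant $c$, independent of $q$, such that every $x\in\scrS(\F_q)$ is related to a point that lifts by a tensor-preserving isogeny over $k$ of degree at most $q^c$.
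\end{enumerate}
\end{mainThm}

Part 2 applies for example to all non-basic points of a fully Hodge--Newton decomposable Shimura variety \cite{GHN}; see \cite{HNY} for zero-dimensional affine Deligne--Lusztig varieties in general. Our main result determines the points that lift. Here $G_{\qp}$ need not be quasi-split.

\begin{mainThm}\label{Thm:Decide}
Let $(G,X)$, $p$ and $U_p$ be as above.
\begin{enumerate}
\item One can compute a finite list of pairs $(y_i,T_i)$, each consisting of a Dieudonn\'e module with tensors over $k$ and a $\qp$-torus of self-quasi-isogenies of it, with the following property. A point $x\in\scrS(k)$ lifts if and only if for some $i$ there is a tensor-preserving isomorphism $\D_x\simeq y_i$ under which $T_i$ commutes with a power of the Frobenius endomorphism of $A_x$.
\item There is an algorithm which decides whether a point $x\in\scrS(\F_q)$ lifts, given its Dieudonn\'e module with tensors over $\F_q$.
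\end{enumerate}
\end{mainThm}

Both algorithms are uniform in the Shimura datum and in $p$; their input is specified in Section \ref{Sec:Input}. In the Siegel case, part 2 decides whether a principally polarised abelian variety over a finite field has a polarised CM lift after extending the field.

Theorem \ref{Thm:Decide} is deduced from a local statement. Let $z$ be a special point with reduction $x$. Reducing the $p$-power Hecke translates of $z$ defines a map
\[
r:G(\qp)/U_p\to X_x(k).
\]
This is the map $g\mapsto g_0$ on which the arguments of \cite{Ki17,Z,vH} rely, and for them it is enough to know its effect on connected components. In suitable coordinates it takes values in $G(\Q_{p^f})/\cG(\Z_{p^f})$ for some $f$.

\begin{mainThm}\label{Thm:SemiAlg}
The graph of $r$ is a semi-algebraic subset of $G(\qp)\times G(\Q_{p^f})$, and a formula defining it can be computed. Moreover, for $y\in X_x(k)$ let $a_m(y)$ be the number of Hecke translates of $z$ that reduce to $y$ and whose Tate module is at distance $m$ from that of $z$. Then $\sum_m a_m(y)w^m$ is a rational function of $w$.
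\end{mainThm}

\begin{Rem}
We do not obtain a closed formula for the list in Theorem \ref{Thm:Decide}. Nor do we bound the running time of the algorithms, whose termination is proved by a compactness argument.
\end{Rem}

\subsection{Overview of the proof}
The Breuil--Kisin--Fargues module of a special point is described by a Lubin--Tate period $\omega$, and $r$ sends a lattice $\Lambda$ to the specialisation of $\omega^{-1}\Lambda$. This computes $r$ on any one lattice. Calculations of this kind were made with Kisin modules by Jing \cite{Jing}, for particular CM types.

\subsubsection{} To treat all lattices at once, we extend $r$ to lattices over a quotient $R$ of $A_{\mathrm{inf}}$. On these there is an operator $S_\ell$, which modifies a lattice along a subspace $\ell$ and then applies Frobenius. Similar operators were iterated by Laffaille \cite{La} and Breuil \cite{Br} to construct strongly divisible lattices. When $\ell$ is the Hodge--Tate filtration of our special point, we show that $r$ turns $S_\ell$ into Frobenius. We also show that the trajectories of $S_\ell$ meet only finitely many lattices up to $\GL_n(\qp)$.

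The main point is that a trajectory, however far away it starts, reaches a fixed finite set of lattices, up to the stabiliser of $\ell$, after a bounded number of single steps and of periodic stretches. During such a stretch it is translated along a cocharacter that splits a Harder--Narasimhan filtration. Each stretch is described by a first-order formula, whatever its length, and Theorem \ref{Thm:SemiAlg} follows. The argument is modelled on the Morse theory of instability strata \cite{Kir}. The device of skipping periodic stretches is known as acceleration in the theory of counter automata \cite{BFLS}.

\subsubsection{} Theorem \ref{Thm:Refined} is easier. For part 1 we use the connectedness of period domains \cite{GL} in the same way as \cite{GLX}. For part 2 we add a finiteness statement which in the Siegel case is due to \cite{KLSS}, and which we prove, as they do, by bounding a field of definition.

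\subsection{Outline of the paper}
In Section \ref{Sec:Reduction} we define the reduction map in terms of periods. In Section \ref{Sec:SemiAlg} we prove that it is semi-algebraic. In Section \ref{Sec:Special} we relate it to special points and prove the main theorems.

\section{The reduction map}\label{Sec:Reduction}
In this section we construct the period of a local CM type, use it to define $r$, and show that the image of $r$ is finite up to a centraliser.

\subsection{Periods}
\subsubsection{} Let $\zpbr=W(k)$ and $\qpbr=\zpbr[1/p]$, with Frobenius $\sigma$. Let $C$ be the completion of $\qpbar$, let $C^\flat$ be its tilt and let $\mathfrak m\subset\cO_{C^\flat}$ be the maximal ideal. Put $A=W(\cO_{C^\flat})$, with its Frobenius $\varphi$ and its map $\theta:A\to\cO_C$. Put $\fp=W(\mathfrak m)$, so that $A/\fp=\zpbr$. We write $\bar v$ for the reduction of $v$ modulo $\fp$. For a $\qp$-vector space $V$ we put $V_A=V\otimes A[1/p]$.

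The \emph{distance} between two lattices $y,y'$, over any of the rings below, is the least $m\ge0$ with $p^my\subset y'\subset p^{-m}y$. Bounded sets of lattices are defined using this distance.

\subsubsection{}\label{Sec:E} Let $E\subset\qpbar$ be finite over $\qp$, with residue field $\F_{p^f}$, uniformiser $\pi$ and Lubin--Tate character $\chi$. Choose a system $\pi^\flat$ of $p$-power roots of $\pi$, put $u=[\pi^\flat]$, and let $\fS=\Z_{p^f}[[u]]\subset A$.

The ring $\cO_E\otimes_{\zp}A$ is a product of $f$ factors that are cyclically permuted by $\varphi=1\otimes\varphi$. One of them is $A_E=\cO_E\otimes_{\Z_{p^f}}A$. For $a\in A_E$, let $\langle a\rangle$ be the element which is $a$ in this factor and $1$ in the others. The kernel of $\theta:A_E\to\cO_C$ is generated by $\pi-u$. We put
\[
t_E=\langle\pi-u\rangle,\qquad \xi=\Nm(t_E)\in\fS,
\]
where $\Nm$ is the norm of $\cO_E$ over $\zp$. Up to sign $\xi$ is the Eisenstein polynomial of $\pi$, so it generates the kernel of $\theta$ on $A$. Let $\varepsilon\in\cO_{C^\flat}$ be a system of primitive $p$-power roots of unity.

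\begin{Lem}\label{Lem:Period}
There is an element $\omega_E\in\cO_E\otimes\fp$, invertible in $\cO_E\otimes W(C^\flat)$, with $\omega_E=t_E\,\varphi^{-1}(\omega_E)$. It is unique up to $\cO_E^\times$, and
\[
\gamma(\omega_E)\in\chi(\gamma)\,(1+\cO_E\otimes\fp)\,\omega_E\qquad\text{for }\gamma\in\operatorname{Gal}(\qpbar/E).
\]
Moreover $\eta:=\Nm(\omega_E)$ generates the ideal $([\varepsilon]-1)A$.
\end{Lem}
\begin{proof}
Take the Lubin--Tate group with $[\pi](w)=\pi w+w^{p^f}$. By \cite[Lemma 1.2]{KR}, a generator of its Tate module gives an element $\iota\in\fp A_E$, non-zero modulo $\pi$, such that $\varphi^f(\iota)=[\pi](\iota)$ and $\gamma(\iota)=[\chi(\gamma)](\iota)$, and such that $\theta(\varphi^{-f}\iota)$ is a non-zero $\pi$-torsion point. Hence $\iota/\varphi^{-f}(\iota)=\pi+\varphi^{-f}(\iota)^{p^f-1}$ is killed by $\theta$ and is congruent to $\pi$ modulo $\fp$. It therefore equals $(\pi-u)v$ with $v\equiv1\bmod\fp$. The convergent product
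\[
\omega_E=\prod_{j=0}^{f-1}\varphi^{-j}\langle\iota\rangle\cdot\prod_{j\ge1}\varphi^j\langle v\rangle
\]
has the required properties. The ratio of two solutions is fixed by $\varphi$, which gives uniqueness.

Finally, the element $a=\eta/([\varepsilon]-1)\in W(C^\flat)^\times$ satisfies $a/\varphi^{-1}(a)\in A^\times$. Every unit of $A$ has the form $a'/\varphi^{-1}(a')$ with $a'\in A^\times$: use Lang's theorem for $\zpbr^\times$, and a product as above for $1+\fp$. So $a\in\zp^\times A^\times=A^\times$.
\end{proof}

\subsection{Reduction of lattices}
\subsubsection{}\label{Sec:CMType} Let $V$ be a finite-dimensional $\qp$-vector space, let $T\subset\GL(V)$ be a torus, and let $\mu\in X_*(T)$ have weights in $\{0,1\}$. Let $E$ be the field of definition of $\mu$, and let $\ell_\mu\subset V\otimes E$ be the subspace of weight $0$. Let $\rho:\operatorname{Res}_{E/\qp}\mathbb G_m\to T$ be the reflex norm and let $T_\mu$ be its image. For a character $\alpha$ of $T$ we have
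\begin{equation}\label{Eq:Reflex}
\alpha(\rho(a))=\prod_{\tau:E\to\qpbar}\tau(a)^{\langle\alpha,\tau\mu\rangle}.
\end{equation}
Put $t=\rho(t_E)$ and $\omega=\rho(\omega_E)$, so that $\omega=t\varphi^{-1}(\omega)$ and $\bar t=\rho(\langle\pi\rangle)\in T_\mu(\Q_{p^f})$. We define an isocrystal
\[
D_\mu=(V\otimes\qpbr,\ \Phi),\qquad\Phi=\sigma\circ\bar t.
\]
We have $\Phi^f=\rho(\pi)\sigma^f$, so the Newton cocharacter of $D_\mu$ is the Galois average of $\mu$. For $v\in V_A$ we have
\begin{equation}\label{Eq:Frob}
\varphi(\omega v)=\omega\,\varphi(tv),\qquad\overline{\varphi(tv)}=\Phi(\bar v).
\end{equation}

\begin{Lem}\label{Lem:Omega}
\begin{enumerate}
\item The elements $\omega$ and $\eta\omega^{-1}$ map $V_A$ into itself.
\item We have $tV_A=\{v\in V_A:\theta(v)\in\ell_\mu\otimes_EC\}$.
\item If $h\in\GL(V)$ stabilises $\ell_\mu$, then $\omega^{-1}h\omega\in\GL(V_A)$. Its reduction modulo $\fp$ is the projection $h_0$ of $h$ to the $T_\mu$-invariants of $\End(V)$.
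\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{Eq:Reflex}, the endomorphisms $\rho(a)$ and $\Nm(a)\rho(a)^{-1}$ are polynomial in $a$. This gives (1), and also $\xi V_A\subset tV_A\subset V_A$. The image of $t_E$ in $E\otimes C=\prod_\tau C$ vanishes exactly at the inclusion $E\subset C$. So $\theta(t)$ has image $\ell_\mu\otimes_EC$, which gives (2).

The algebra of endomorphisms of $V$ preserving $\ell_\mu$ is stable under $T_\mu$. Its weights $\alpha$ satisfy $\langle\alpha,\mu\rangle\le0$ and form a Galois-stable set. Hence $\langle\alpha,\tau\mu\rangle\le0$ for all $\tau$. For $\alpha\ne0$, formula \eqref{Eq:Reflex} then shows that $\alpha(\omega)^{-1}\in\qpbar\otimes\fp$. This gives (3).
\end{proof}

\subsubsection{}\label{Sec:Defr} For a $\zp$-lattice $\Lambda\subset V$ we define
\[
M(\Lambda)=\{v\in V_A:\omega v\in\Lambda\otimes A\},\qquad r(\Lambda)=\{\bar v:v\in M(\Lambda)\}\subset D_\mu.
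\]
Thus $M(\Lambda)$ is the intersection of $V_A$ with the $W(C^\flat)$-lattice spanned by $\omega^{-1}\Lambda$. The Witt vector affine Grassmannian is ind-proper \cite{BS}, so this lattice extends to an $\cO_{C^\flat}$-point, and that point is $M(\Lambda)$. Hence $M(\Lambda)$ is a free $A$-module with $M(\Lambda)[1/p]=V_A$, and $r(\Lambda)$ is a $\zpbr$-lattice. The map $r$ commutes with the centraliser of $T_\mu$ in $\GL(V)$.

\begin{Lem}\label{Lem:Invariance}
The lattice $r(\Lambda)$ is fixed by $\sigma^f$ and by $\rho(\cO_E^\times)$, and it contains $\Phi r(\Lambda)$. In particular $r$ does not depend on the choice of $\omega_E$.
\end{Lem}
\begin{proof}
Let $\gamma\in\operatorname{Gal}(\qpbar/E)$ act on $\zpbr$ by $\bar\gamma$. Applying $\gamma$ to the relation $\omega v\in\Lambda\otimes A$ and using Lemma \ref{Lem:Period}, we see that $\rho(\chi(\gamma))\bar\gamma$ preserves $r(\Lambda)$. The Lubin--Tate tower is totally ramified, so $(\chi(\gamma),\bar\gamma)$ takes every value in $\cO_E^\times\times\operatorname{Gal}(k/\F_{p^f})$. The inclusion follows from \eqref{Eq:Frob}.
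\end{proof}

\subsubsection{}\label{Sec:YMu} Now suppose that $T\subset G_{\qp}\subset\GL(V)$, and that $\Lambda_0\subset V$ is a lattice such that $\cG(\zpbr)$ is the stabiliser of $\breve\Lambda_0=\Lambda_0\otimes\zpbr$ in $G(\qpbr)$. Let $Z_\mu$ be the centraliser of $T_\mu$ in $G_{\qp}$, and put
\[
Y_\mu=\{r(g\Lambda_0):g\in G(\qp)\}.
\]
The affine flag variety of $\cG$ is also ind-proper, so $Y_\mu\subset G(\qpbr)\breve\Lambda_0$. By Lemma \ref{Lem:Invariance} and Lang's theorem, $Y_\mu$ is contained in $G(\Q_{p^f})/\cG(\Z_{p^f})$.

We will use two standard facts. First, for $b\in G(\qpbr)$ with $\sigma$-centraliser $J_b$, a set of $g\in G(\qpbr)$ on which $g^{-1}b\sigma(g)$ is bounded is itself bounded modulo $J_b(\qp)$, see \cite{RZ}. Second, when a linear algebraic group acts on a variety over $\qp$, the orbits on $\qp$-points are locally closed and the orbit maps are open onto them. If the variety is affine and the stabiliser contains a maximal torus, then the orbit is closed.

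\begin{Lem}\label{Lem:FiniteImage}
The group $Z_\mu(\qp)$ has finitely many orbits on $Y_\mu$.
\end{Lem}
\begin{proof}
All bounds in this proof are uniform in $y\in Y_\mu$. The lattice $y$ is stable under the $\zp$-algebra $\mathfrak o$ generated by $\rho(\cO_E^\times)$. Since $\bar t^{\pm1}\in\mathfrak o\otimes\qpbr$, the distance from $y$ to $\bar ty$ is bounded. The sublattice $\Phi y\subset y$ has constant colength. So the distance from $y$ to $\sigma y$ is bounded, and by the first fact $y$ is at bounded distance from $g\breve\Lambda_0$ for some $g\in G(\qp)$.

It follows that $g^{-1}\mathfrak og$ is bounded. A tuple of generators of $\mathfrak o$ has stabiliser $Z_\mu$, so by the second fact $g$ is bounded modulo $Z_\mu(\qp)$. Finally, a bounded set contains only finitely many lattices fixed by $\sigma^f$.
\end{proof}

\section{Semi-algebraicity of the reduction map}\label{Sec:SemiAlg}
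We keep the notation of Section \ref{Sec:CMType}; the group $G$ plays no role until Corollary \ref{Cor:List}. Identify $V$ with $\qp^n$ and put $H=\GL_n(\qp)$. Let $a=\dim\ell_\mu$, and let $\cF$ be the compact space of $a$-dimensional subspaces of $V\otimes E$.

In Sections \ref{Sec:Step} and \ref{Sec:Finite} we introduce the operators $S_\ell$ and prove a finiteness result. In Section \ref{Sec:Periodic} we show that each trajectory is eventually periodic up to translation. We make this uniform in Section \ref{Sec:Loops}, and draw the conclusion in Section \ref{Sec:Formula}.

\subsection{The operators $S_\ell$}\label{Sec:Step}
\subsubsection{} Put $R=A/\eta\fp$. This local ring is an extension of $A/\eta$ by $\zpbr$, so it is $p$-torsion free and $p$-adically complete. The map $\theta$ and reduction modulo $\fp$ factor through $R$, and $\varphi$ induces a surjective endomorphism of $R$.

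Up to a unit, $\varphi(\xi)$ equals $1+[\varepsilon]+\dots+[\varepsilon]^{p-1}$, which is congruent to $p$ modulo $\eta$. Since $\eta^2=0$ in $R$, we get $p^2\in\varphi(\xi)R$. Since $\eta$ is non-zero modulo $p$, there is an integer $c_0$ with
\begin{equation}\label{Eq:u}
u^{c_0}\in pR.
\end{equation}

An \emph{$R$-lattice} is a submodule $N=BR^n$ of $V\otimes R[1/p]$ with $B\in\GL_n(R[1/p])$. Its stabiliser in $H$ is compact and open. For a subspace $\ell\subset V\otimes E$ we define
\[
S_\ell(N)=\varphi\bigl(\{v\in N:\theta(v)\in\ell\otimes_EC\}\bigr).
\]
We refer to an application of $S_\ell$ as a \emph{step}. Call a basis $e_1,\dots,e_n$ of $N$ \emph{adapted} to $\ell$ if the $\theta(e_i)$ with $i\le\dim\ell$ span $\ell\otimes_EC$. Adapted bases exist, because $\cO_C$ is a valuation ring and $R$ is local. For such a basis, $S_\ell(N)$ is spanned by the $\varphi(e_i)$ with $i\le\dim\ell$ and the $\varphi(\xi)\varphi(e_i)$ with $i>\dim\ell$. So it is an $R$-lattice, and
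\begin{equation}\label{Eq:Sandwich}
p^2\varphi(N)\subset S_\ell(N)\subset\varphi(N).
\end{equation}

\begin{Lem}\label{Lem:Step}
\begin{enumerate}
\item We have $S_{h\ell}(hN)=hS_\ell(N)$ for $h\in H$.
\item The operator $S_\ell$ does not increase distances.
\item The lattice $S_\ell(N)$ depends only on the image of $\theta(N)\cap(\ell\otimes_EC)$ in $\theta(N)/p^2$. In particular it is locally constant in $\ell\in\cF$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part 1 is clear. Part 2 holds because $S_\ell$ preserves inclusions and commutes with $p$. Two subspaces with the same image have adapted bases that are congruent modulo $p^2$, so part 3 follows from \eqref{Eq:Sandwich}.
\end{proof}

We extend the reduction map to $R$-lattices by putting
\[
r(N)=\{\bar v: v\in V_A\text{ and the image of }\omega v\text{ in }V\otimes R[1/p]\text{ lies in }N\}.
\]

\begin{Prop}\label{Prop:Functional}
We have $r(\Lambda\otimes R)=r(\Lambda)$ and
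\[
r(S_{\ell_\mu}(N))=\Phi\,r(N).
\]
If $h\in H$ stabilises $\ell_\mu$, then $r(hN)=h_0\,r(N)$.
\end{Prop}
\begin{proof}
Lemma \ref{Lem:Omega}(1) gives $\eta\fp V_A\subset\omega\fp V_A$, which proves the first assertion. The last one follows from Lemma \ref{Lem:Omega}(3).

For every $v\in V_A$ we have $\omega v\in tV_A$, so $\theta(\omega v)\in\ell_\mu\otimes_EC$. If $\omega v$ maps into $N$, then $\varphi(\omega v)$ therefore maps into $S_{\ell_\mu}(N)$. By \eqref{Eq:Frob} we get $\Phi\bar v\in r(S_{\ell_\mu}(N))$.

Conversely, suppose that $\omega w$ maps into $S_{\ell_\mu}(N)$. After changing $w$ by an element of $\fp V_A$, we can write $\omega w=\varphi(z)$, where $z\in V_A$ maps into $N$ and $\theta(z)\in\ell_\mu\otimes_EC$. Then $z=\varphi^{-1}(\omega)\varphi^{-1}(w)$. Since $\theta(\varphi^{-1}\eta)\neq0$, the matrix $\theta(\varphi^{-1}\omega)$ lies in $T(C)$, and so it stabilises $\ell_\mu\otimes_EC$. Lemma \ref{Lem:Omega}(2) now gives $\varphi^{-1}(w)=tv$ for some $v\in V_A$. Thus $z=\omega v$, so that $\bar v\in r(N)$ and $\bar w=\Phi\bar v$.
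\end{proof}

\subsection{Finiteness}\label{Sec:Finite}
Let $\cN$ be the smallest set of $R$-lattices that contains every $\Lambda\otimes R$ and is stable under $S_\ell$ for all $\ell\in\cF$. It is stable under $H$, and we give it the discrete topology.

\begin{Lem}\label{Lem:Finite}
\begin{enumerate}
\item Bounded subsets of $\cN$ are finite.
\item The lattices $S_\ell^j(\Lambda\otimes R)$, for all $\Lambda$, all $\ell\in\cF$ and all $j\ge0$, lie in finitely many $H$-orbits.
\end{enumerate}
\end{Lem}
\begin{proof}
A lattice obtained from $gR^n$, with $g\in H$, by $j$ steps has the form $BR^n$ with
\[
B=g\,\varphi^j(M_j)\cdots\varphi(M_1),\qquad M_m\in\GL_n(\fS)\cdot\operatorname{diag}(1,\dots,1,\xi,\dots,\xi).
\]
This follows by induction. Indeed $\theta(B)\in\GL_n(E)$, and $\theta:\GL_n(\fS)\to\GL_n(\cO_E)$ is surjective, so $B\cdot\GL_n(\fS)$ contains a basis adapted to any given $\ell\in\cF$.

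The matrices $\bar M_m$ and $p\bar M_m^{-1}$ are integral, and $M_m\equiv\bar M_m\bmod u$. Moving the constant matrices to the left, we obtain $B=\bar B\,h_j\cdots h_1$ with $\bar B\in\GL_n(\Q_{p^f})$ and
\[
h_m\in1+u^{p^m}p^{-m}\mathrm{M}_n(\fS),\qquad\det h_m\in(\varphi^m(\xi)/p)^{n-a}\,\fS^\times.
\]
By \eqref{Eq:u}, the elements $u^{p^m}p^{-m}$ tend $p$-adically to zero in $R[1/p]$, and $\fS$ has finite image in each $R/p^i$. Hence $h=h_j\cdots h_1$ and $h^{-1}$ lie in $p^{-\kappa}\mathrm M_n(R)$ for a constant $\kappa$, and $h$ takes only finitely many values modulo any given power of $p$. If $BR^n$ runs through a bounded set, then $\bar B$ and $\bar B^{-1}$ are bounded, and $BR^n$ is determined by $B$ modulo a fixed power of $p$. This proves (1).

For (2), let $N_j=S^j_\ell(\Lambda\otimes R)$ and let $y_j$ be its reduction modulo $\fp$. By \eqref{Eq:Sandwich} the distance from $N_0$ to $N_1$ is at most $2$. By Lemma \ref{Lem:Step}(2) the same holds for $N_j$ and $N_{j+1}$. Also $y_{j+1}$ is within distance $2$ of $\sigma y_j$, by \eqref{Eq:Sandwich}. So $y_j$ is within distance $4$ of $\sigma y_j$. As $\sigma^fy_j=y_j$, it is within distance $4f$ of the $\sigma$-stable lattice $\sum_i\sigma^iy_j$. After translating by $H$, the lattice $y_j=\bar B\zpbr^n$ therefore lies in a fixed bounded set. So does $N_j=\bar BhR^n$, and we conclude by (1).
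\end{proof}

\subsection{Eventual periodicity}\label{Sec:Periodic}
\subsubsection{}\label{Sec:HN} We recall the Harder--Narasimhan formalism for pairs $(V,\ell)$, see \cite[Chapter 1]{DOR}. The \emph{slope} of a pair is $1-\dim\ell/\dim V$. Subspaces and quotients of $V$ over $\qp$ carry induced structures, and a pair is \emph{semistable} if no non-zero subspace has smaller slope. The semistable pairs of a given slope form an abelian category of finite length. Every pair has a unique filtration $V_1\subset V_2\subset\cdots$ with semistable graded pieces of slopes $s_1<s_2<\cdots$.

The \emph{polygon} of $\ell$ is the concave envelope of the points $(\dim V',\dim(\ell\cap V'_E))$ for $V'\subset V$. Its vertices are attained only by $0$ and the $V_i$. Since Grassmannians over $\qp$ are compact, every $\ell'$ close to $\ell$ has polygon at most that of $\ell$. For the same reason, if the polygons are equal, then the Harder--Narasimhan filtration of $\ell'$ is close to that of $\ell$.

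\begin{Lem}\label{Lem:Semistable}
Let $(V,\ell)$ be any semistable pair, of dimension $n$ and slope $s$, and let $N$ be an $R$-lattice. Then the lattices $p^{-js}S_\ell^j(N)$, for $j\ge0$ divisible by $n$, form a bounded set.
\end{Lem}
\begin{proof}
By Lemma \ref{Lem:Step}(2) it is enough to prove this for a single lattice in the pair $(V\otimes\qp^n,\ell\otimes\qp^n)$. Choose $\delta\in\GL_n(\qp)$ with $\delta^n=p^{\dim\ell}$, acting on the second factor. Consider the filtered isocrystal $D=V\otimes\Q_{p^f}^n$ with Frobenius $\delta\sigma$ and $\operatorname{Fil}^1=\ell\otimes\qp^n$. It is weakly admissible. Otherwise its maximal destabilising subobject would be stable under the automorphism $\delta$, hence under $\sigma$. It would then be defined over $\qp$, contradicting semistability.

Let $\cO$ be the ring of analytic functions on the open unit disc over $\Q_{p^f}$, with the function $\prod_{m\ge1}\varphi^m(\xi/\bar\xi)$ inverted. By \cite[1.2.6, 1.2.15, 1.3.8, 1.3.13]{Ki06}, there are a finite free $\fS$-module $\fM$, an injective linear map $\psi:\varphi^*\fM\to\fM$ whose image contains $\xi\fM$, and a Frobenius-equivariant isomorphism $\varphi^*\fM\otimes\cO\simeq D\otimes\cO$, such that $\psi^{-1}(\xi\fM)$ spans $\operatorname{Fil}^1$ at $u=\pi$.

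By \eqref{Eq:u}, the map $\fS\to R$ extends to a map $\cO\to R[1/p]$ compatible with $\varphi$ and $\theta$. So $N=\varphi^*\fM\otimes R$ is an $R$-lattice in $D\otimes R[1/p]$. The Frobenius of $\varphi^*\fM$ sends $\psi^{-1}(\xi\fM)$ to a generating set of $\varphi(\xi)\varphi^*\fM$. This says that $\delta S_\ell(N)=\varphi(\xi)N$, and therefore
\[
S^j_\ell(N)=\delta^{-j}\varphi(\xi)\cdots\varphi^j(\xi)\,N.
\]
For large $m$ we have $\varphi^m(\xi)\in pR^\times$ by \eqref{Eq:u}, and the lemma follows.
\end{proof}

\subsubsection{}\label{Sec:Lambda} Let $\ell\in\cF$, and choose a splitting $V=\bigoplus W_i$ of its Harder--Narasimhan filtration. Let $\ell_{\gr}\in\cF$ be the direct sum of the graded pieces of $\ell$. For a positive multiple $d$ of $f\cdot n!$, let $\lambda$ be the cocharacter which has weight $ds_i$ on $W_i$. Since the $s_i$ increase, the points $\ell_m=\lambda(p)^{-m}\ell$ converge to $\ell_{\gr}$ as $m\to\infty$.

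\begin{Prop}\label{Prop:Periodic}
Let $N\in\cN$. If $d$ is sufficiently divisible, then there is $P\in\cN$ such that $S^d_{\ell_{\gr}}(P)=\lambda(p)P$ and $S_\ell^{md}(N)=\lambda(p)^mP$ for all large $m$.
\end{Prop}
\begin{proof}
Start with any $d$. Put $\Theta_m=\lambda(p)^{-1}S^d_{\ell_m}$ and $\Theta=\lambda(p)^{-1}S^d_{\ell_{\gr}}$. The lattices $P_m=\lambda(p)^{-m}S^{md}_\ell(N)$ satisfy $P_{m+1}=\Theta_m(P_m)$. By Lemma \ref{Lem:Step}(3), we have $\Theta_m=\Theta$ on any given finite set once $m$ is large.

By Lemma \ref{Lem:Semistable}, applied to each $W_i$, the $\Theta$-orbit of a graded lattice $\Lambda\otimes R$ is bounded. It is finite by Lemma \ref{Lem:Finite}(1), so it is stable under $\Theta_m$ for large $m$. As $\Theta_m$ does not increase distances, the sequence $P_m$ is bounded, and hence takes finitely many values. So $P_{m+1}=\Theta(P_m)$ for large $m$, and the sequence is eventually periodic. Now multiply $d$ by the period.
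\end{proof}

\subsection{Loops}\label{Sec:Loops}
\subsubsection{} A \emph{loop} is a tuple $(P,\lambda,d,\cB)$, where $P\in\cN$, where $\lambda$ is a cocharacter of $\GL_n$ over $\qp$, where $d$ is a positive multiple of $f$, and where $\cB\subset\cF$ is a compact open set such that
\[
S_\ell^d(P)=\lambda(p)P\qquad\text{for all }\ell\in\cB.
\]
If $\lambda(p)^{-i}\ell\in\cB$ for $0\le i<m$, then $S_\ell^{md}(P)=\lambda(p)^mP$. In that case, for $h\in H$, we call the passage from $(hP,h\ell)$ to $(h\lambda(p)^mP,h\ell)$ a \emph{jump} along the loop.

Given a set of loops, a \emph{move} on $\cN\times\cF$ is either a jump along one of them or the continuous map $(N,\ell)\mapsto(S^f_\ell(N),\ell)$. Thus a move leaves $\ell$ unchanged, and replaces $N$ by $S^{fj}_\ell(N)$ for some $j\ge0$. The polygon of a pair $(N,\ell)$ means the polygon of $\ell$.

\begin{Lem}\label{Lem:Escape}
Let $(N,\ell)\in\cN\times\cF$ have polygon $\nu$. Then there are a neighbourhood $\mathcal U$ of $(N,\ell)$, a loop, and a compact set $\cK\subset\cN\times\cF$ whose points all have polygon strictly below $\nu$, with the following property. Every point of $\mathcal U$ whose polygon is not $\nu$ is carried into $H\cdot\cK$ by a bounded number of moves.
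\end{Lem}
\begin{proof}
Take $V_\bullet$, $\ell_{\gr}$, $\lambda$, $d$ and $P$ as in Proposition \ref{Prop:Periodic}.

\textbf{Step 1: a chart.} A graded complement $\ell^c$ of $\ell_{\gr}$ gives a chart $\mathcal C=\Hom_E(\ell_{\gr},\ell^c)\subset\cF$ around $\ell_{\gr}$, on which $\lambda$ acts linearly. Give it the supremum norm for a basis of weight vectors. For $\ell'\in\mathcal C$, let $z^+(\ell')$ be the component that is expanded by $\lambda(p)^{-1}$. It vanishes exactly when the linear map defining $\ell'$ preserves $V_\bullet$, that is, when
\[
\dim(\ell'\cap V_{i,E})=\dim(\ell_{\gr}\cap V_{i,E})\quad\text{for all }i.
\]

Choose a compact open subgroup $\cW$ of the unipotent radical of the parabolic subgroup of $H$ that is opposite, with respect to $\lambda$, to the stabiliser of $V_\bullet$. Then choose a ball $\cB\subset\mathcal C$ around $\ell_{\gr}$. By Lemma \ref{Lem:Step}(3) and Section \ref{Sec:HN}, if $\cW$ and then $\cB$ are small enough, the following hold:
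\begin{enumerate}
\item[(a)] $(P,\lambda,d,\cB)$ is a loop, and $\cW\cdot\cB\subset\mathcal C$;
\item[(b)] points of $\cB$ have polygon at most $\nu$, and those with polygon $\nu$ have their Harder--Narasimhan filtration in $\cW\cdot V_\bullet$.
\end{enumerate}
Let $H_1\subset H$ be a compact open subgroup that stabilises $P$ and $\cB$. Choose $m_1$ such that $\lambda(p)^m\cW\lambda(p)^{-m}\subset H_1$ for all $m\ge m_1$.

For $\ell'\in\cB$, let $m(\ell')$ be the supremum of the integers $m\geq 0$ such that $\lambda(p)^{-i}\ell'\in\cB$ for $0\le i\le m$. This condition on $m$ is equivalent to $\lambda(p)^{-m}z^+(\ell')\in\cB$. So the sets $\{m(\cdot)\ge m\}$ are compact open, and $m(\ell')=\infty$ exactly when $z^+(\ell')=0$. In particular $m(\ell_m)=\infty$ for large $m$. By Proposition \ref{Prop:Periodic} and continuity, a fixed number of moves carries a neighbourhood $\mathcal U$ of $(N,\ell)$ into an $H$-translate of $\{P\}\times\{m(\cdot)\ge m_1\}$.

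\textbf{Step 2: the longest jump.} Let $\ell'\in\cB$ have $m(\ell')\ge m_1$ and polygon different from $\nu$. Then $z^+(h\ell')\ne0$ for all $h\in H_1$. By compactness, $m(h\ell')$ attains a finite maximum $m\ge m_1$ at some $h\in H_1$. One jump carries $(P,\ell')$ to an $H$-translate of $(P,\ell'')$, where
\[
\ell''=\lambda(p)^{-m}h\ell'\in\cB.
\]
Let $\cK\subset\{P\}\times\cB$ be the closure of the set of all pairs $(P,\ell'')$ obtained in this way.

\textbf{Step 3: the polygon drops.} Suppose that a sequence of such points $\ell''$ converges to a point $\ell_\inf$ with polygon $\nu$. By (b), the Harder--Narasimhan filtration of the limit is $wV_\bullet$ for some $w\in\cW$. By (a) and Step 1, it follows that $z^+(w^{-1}\ell'')$ tends to $0$ along the sequence. For each term put
\[
h'=\lambda(p)^mw^{-1}\lambda(p)^{-m}h\in H_1.
\]
Then $h'\ell'\in\cB$ and $\lambda(p)^{-m}h'\ell'=w^{-1}\ell''$. So $\lambda(p)^{-m-1}z^+(h'\ell')$ tends to $0$, and eventually $m(h'\ell')\ge m+1$. This contradicts the maximality of $m$. By (b), all points of $\cK$ therefore have polygon strictly below $\nu$.
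\end{proof}

\begin{Lem}\label{Lem:Closed}
If $\ell'$ lies in the closure of $H\ell_\mu$ and has the same polygon as $\ell_\mu$, then $\ell'\in H\ell_\mu$.
\end{Lem}
\begin{proof}
The pair $(V,\ell_\mu)$ is a direct sum of stable pairs. To see this we may assume that $V$ is irreducible under $T_\mu$. The Harder--Narasimhan filtration is stable under $T_\mu$, so $V$ is semistable. Its socle is also stable under $T_\mu$, so it is all of $V$.

Let $V_\bullet$ be the Harder--Narasimhan filtration of $\ell_\mu$, and write $\ell'=\lim g_j\ell_\mu$. By the Iwasawa decomposition, after passing to a subsequence and translating $\ell'$, we may assume that each $g_j$ preserves $V_\bullet$. As the polygons agree, the dimensions of the intersections with the $V_{i,E}$ do not jump in the limit. So $V_\bullet$ is the Harder--Narasimhan filtration of $\ell'$, and $\gr_i\ell'=\lim g_j\gr_i\ell_\mu$.

By semicontinuity, $\dim\Hom(Q,\gr_i\ell')\ge\dim\Hom(Q,\gr_i\ell_\mu)$ for every stable pair $Q$ of slope $s_i$. So the semisimple object $\gr_i\ell_\mu$ embeds in the semistable object $\gr_i\ell'$, and the two are isomorphic by dimension. Hence $\ell'_{\gr}\in H\ell_\mu$, and $\ell_\mu$ lies in the closure of $H\ell'$. Since orbits are locally closed, the two orbits coincide.
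\end{proof}

Call an $R$-lattice \emph{accessible} if it has the form $S^{fj}_{\ell_\mu}(\Lambda\otimes R)$.

\begin{Prop}\label{Prop:Bounded}
There are finitely many loops, finitely many accessible lattices $N_i$, and an integer $L$, with the following property. For every lattice $\Lambda\subset V$, at most $L$ moves carry $(\Lambda\otimes R,\ell_\mu)$ to a pair $(hN_i,\ell_\mu)$, where $h\in H$ stabilises $\ell_\mu$.
\end{Prop}
\begin{proof}
Let $\Omega_0$ be the set of $H$-translates of the pairs $(N,\ell_\mu)$ with $N$ accessible. It is stable under moves. Let $\Omega$ be its closure in $\cN\times\cF$ and let $\nu_0$ be the polygon of $\ell_\mu$. Every point of $\Omega$ has polygon at least $\nu_0$.

Call a compact set $\cK\subset\Omega$ \emph{absorbing} if, for some finite set of loops, every point of $\Omega_0$ is carried into $H\cdot\cK$ by a bounded number of moves. Absorbing sets exist by Lemma \ref{Lem:Finite}(2) and the compactness of $\cF$. Choose one for which the finite set
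\[
\Pi(\cK)=\{\text{polygons that are at most the polygon of some point of }\cK\}
\]
is minimal.

Suppose that $\Pi(\cK)$ has a maximal element $\nu\ne\nu_0$. The points of $\cK$ with polygon $\nu$ form a closed set. Cover it by finitely many open sets $\mathcal U_j$ as in Lemma \ref{Lem:Escape}, with associated compact sets $\cK_j$. No point of $\Omega_0$ has polygon $\nu$, so
\[
\cK'=\Bigl(\cK\smallsetminus\bigcup_j\mathcal U_j\Bigr)\cup\bigcup_j(\cK_j\cap\Omega)
\]
is absorbing. But $\Pi(\cK')\subset\Pi(\cK)\smallsetminus\{\nu\}$, which is a contradiction.

Hence all points of $\cK$ have polygon $\nu_0$, and $\cK\subset\cN\times H\ell_\mu$ by Lemma \ref{Lem:Closed}. The $H$-orbits in $\cN\times H\ell_\mu$ are open, because elements of $\cN$ have open stabilisers. So $\cK$ meets only finitely many of them, and each of these lies in $\Omega_0$ by density. We take their representatives $(N_i,\ell_\mu)$.
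\end{proof}

\subsection{A formula for the reduction map}\label{Sec:Formula}
\subsubsection{} A subset of $\qp^m$ is \emph{semi-algebraic} if it is defined by a first-order formula in the language of valued fields, see \cite{Mac}. Finite extensions of $\qp$ are treated by choosing a basis. When we speak of algorithms, the objects $E$, $\pi$, $T$ and $\mu$ are assumed to be given by algebraic numbers embedded in $\qpbar$. We will use that the first-order theory of $\qp$ is decidable \cite{AK}, and that so is the theory of algebraically closed non-trivially valued fields of characteristic $p$ \cite{Rob}.

By the proof of Lemma \ref{Lem:Finite}, each element of $\cN$ can be written as $BR^n$, where the entries of $B$ are polynomials in $u$ with algebraic coefficients. In this form one can carry out steps, and one can enumerate $\cN$.

\begin{Lem}\label{Lem:Compute}
One can compute $r(\Lambda)$ from $\Lambda$, and one can decide whether two given elements of $\cN$ are equal.
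\end{Lem}
\begin{proof}
From $\rho$ we read off an integer $i$ such that $p^i\omega^{\pm1}$ preserve $\Lambda\otimes W(C^\flat)$. Then $M(\Lambda)$ is within distance $i$ of $\Lambda\otimes A$. Since $r(\Lambda)$ is fixed by $\sigma^f$, only finitely many vectors need to be tested for membership in it. Each test asks whether there is $v\in(p^{-i}\Lambda/p^i\Lambda)\otimes A$ with a given reduction and with $\omega v$ integral. Likewise, equality of two elements of $\cN$ comes down to the solvability of a system of linear equations in $A/(\eta\fp,p^{i'})$, for a known $i'$.

Both questions involve only a known finite number of Witt coordinates. Modulo a power of $p$, we may take for $\omega_E$ any invertible solution of $\omega_E=t_E\varphi^{-1}(\omega_E)$, because neither $r$ nor $\eta\fp$ changes when $\omega_E$ is multiplied by $\cO_E^\times$. So both questions are first-order sentences about the valued field $C^\flat$, with parameters in $\F_{p^f}$ and one non-zero element $\pi^\flat$ of positive valuation. Such sentences are decidable.
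\end{proof}

\begin{Thm}\label{Thm:Local}
The set
\[
\{(g,g')\in\GL_n(\qp)\times\GL_n(\Q_{p^f}):r(g\zp^n)=g'\zpbr^n\}
\]
is semi-algebraic, and a formula defining it can be computed from $(T,\mu)$.
\end{Thm}
\begin{proof}
By Proposition \ref{Prop:Functional} and Lemma \ref{Lem:Invariance}, we have
\begin{equation}\label{Eq:Time}
r\bigl(S^{fj}_{\ell_\mu}(\Lambda\otimes R)\bigr)=\rho(e)\,r(\Lambda)\qquad\text{for all }e\in\pi^j\cO_E^\times.
\end{equation}
Define a \emph{certificate} to consist of a finite set $\Sigma\subset\cN$, finitely many loops with $\lambda$ diagonal, finitely many accessible lattices $N_i$, and an integer $L$. Given a certificate, let $\Psi(g,g')$ be the following statement.
\begin{quote}
There is a sequence of at most $L$ moves, through lattices in $H\cdot\Sigma$, from $(gR^n,\ell_\mu)$ to a pair $(hN_i,\ell_\mu)$ with $h\ell_\mu=\ell_\mu$, such that $g'\zpbr^n=\rho(e)^{-1}h_0\,r(N_i)$. Here $e\in\pi^j\cO_E^\times$, and $fj$ is the total number of steps in these moves.
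\end{quote}
By \eqref{Eq:Time} and Proposition \ref{Prop:Functional}, the statement $\Psi(g,g')$ implies $r(g\zp^n)=g'\zpbr^n$.

We claim that $\Psi$ is a first-order formula that can be written down from the certificate. The lattices in the sequence are represented as $h'N$, with $N\in\Sigma$ and $h'$ a variable in $H$. For $N\in\Sigma$, Lemma \ref{Lem:Step}(3) gives an explicit partition of $\cF$ into finitely many balls on which $S^f_\ell(N)$ is constant. The set of elements of $H$ carrying one given $R$-lattice to another is a union of cosets of an explicit congruence subgroup inside an explicit compact set, so it can be found using Lemma \ref{Lem:Compute}. This takes care of the moves that are not jumps.

For a jump, choose $i'$ such that $\lambda(1+p^{i'}\zp)$ stabilises $P$ and $\cB$. The subgroup $p^{\Z}(1+p^{i'}\zp)$ has finite index in $\qp^\times$, so it is semi-algebraic. In the definition of a jump we may replace $p^m$ and $p^i$ by variables in this subgroup, of valuations $m$ and $i$. The condition on $e$ then becomes a linear relation between valuations. Finally, the map $h\mapsto h_0$ is linear, and $r(N_i)$ is computed by \eqref{Eq:Time} and Lemma \ref{Lem:Compute}. This proves the claim.

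Every loop is $H$-conjugate to one with $\lambda$ diagonal. So by Proposition \ref{Prop:Bounded} and Lemma \ref{Lem:Finite}(2), the sentence $\forall g\,\exists g'\,\Psi(g,g')$ is true for some certificate. For any such certificate, $\Psi$ defines the set in the theorem. Certificates can be enumerated, since Lemmas \ref{Lem:Step}(3) and \ref{Lem:Compute} allow us to check whether a tuple is a loop. We test the sentence for each certificate in turn until it is true.
\end{proof}

\begin{Cor}\label{Cor:List}
In the situation of Section \ref{Sec:YMu}, one can compute a finite subset of $Y_\mu$ that meets every $Z_\mu(\qp)$-orbit.
\end{Cor}
\begin{proof}
Enumerate the lattices in $G(\qp)\Lambda_0$ and compute their reductions $y_1,y_2,\dots$. By Theorem \ref{Thm:Local}, the assertion that $Y_\mu=\bigcup_{i\le m}Z_\mu(\qp)y_i$ is a first-order sentence, which we can test. It is true for large $m$ by Lemma \ref{Lem:FiniteImage}.
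\end{proof}

\section{Special points}\label{Sec:Special}
We return to the notation of Section \ref{Sec:Main}. We first recall the results on isogeny classes that we need. We then identify the map $r$ of Section \ref{Sec:Defr} with reduction of special points, and prove the main theorems.

\subsection{Isogeny classes}
\subsubsection{} Let $V$ be the dual of a symplectic representation of $G$ that defines a Hodge embedding, base changed to $\qp$. As in \cite[Section 4.5]{PR}, we choose it to contain a lattice $\Lambda_0$ as in Section \ref{Sec:YMu}. We fix tensors in $V^\otimes$ that cut out $G$. Let $\{\mu\}$ be the conjugacy class of cocharacters that split the Hodge filtration; their weights on $V$ are $0$ and $1$.

For $x\in\scrS(k)$, put $\D_x=H^1_{\mathrm{cris}}(A_x/\zpbr)$ and $D_x=\D_x[1/p]$. Let $J_x$ be the $\qp$-group of tensor-preserving automorphisms of the isocrystal $D_x$. Let $I_x$ be the $\Q$-group of self-quasi-isogenies of $A_x$ that preserve the crystalline and \'etale tensors. We use the following results.

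\begin{enumerate}
\item[(A)] (\cite[Theorem 4.10.6]{PR}, \cite[Corollary 6.3]{GLX}.) There is a flat formal scheme $\cM_x$ whose perfected reduced locus is $X_x$, with a map to the completion of $\scrS$ that extends $i_x(-,1)$ and is an isomorphism on complete local rings at $k$-points. Modulo $p$, the abelian scheme over $\cM_x$ has a tensor-preserving quasi-isogeny to $A_x$. This identifies each $y\in X_x(k)$ with a Dieudonn\'e lattice in $D_x$.

The generic fibre of $\cM_x$ is the local Shimura variety of level $U_p$ of \cite[Lectures 23--24]{SW}. So the period map, which records the Hodge filtration on $D_x$, is \'etale. Its image contains every weakly admissible filtration of type $\{\mu\}$ over a finite extension of $\qpbr$. The fibre through a point $z$ consists of the Hecke translates of $z$, indexed by the lattices in $G(\qp)\cdot H^1_{\text{\'et}}(A_{z,C},\zp)$.

\item[(B)] (\cite{GL}.) The image of the period map is geometrically connected.

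\item[(C)] (\cite[Theorem 6.4.1]{KMPS}.) The group $I_{x,\qp}$ is the centraliser in $J_x$ of any sufficiently divisible power of the Frobenius endomorphism. It is connected reductive, of the same rank as $G$.

\item[(D)] (\cite[Corollary 1.1.17]{KMPS}, cf.\ the proof of \cite[Theorem 9.4]{Z}.) If $G_{\qp}$ is quasi-split, then every maximal torus of $J_x$ has a cocharacter in $\{\mu\}$ whose Galois average is the Newton cocharacter of $D_x$.
\end{enumerate}

\subsubsection{}\label{Sec:Input} If $x\in\scrS(\F_q)$ with $q=p^m$, then $\D_x$ and its tensors are defined over $\Z_q$. By Lang's theorem this module is isomorphic to $(\Lambda_0\otimes\Z_q,b\sigma)$ for some $b\in G(\Q_q)$. The Frobenius endomorphism acts by $\gamma=b\sigma(b)\cdots\sigma^{m-1}(b)$, which is semisimple with algebraic eigenvalues.

One can take $b$ to have algebraic entries. Indeed its $\sigma$-conjugacy class under $\cG(\Z_q)$ is open in the set of elements whose norm is geometrically conjugate to $\gamma$, and that set is defined by equations with algebraic coefficients. The input of the algorithms in Theorem \ref{Thm:Decide} consists of $p$, the group $G$ with its representation, the lattice $\Lambda_0$, the class $\{\mu\}$, and for part 2 such a matrix $b$.

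\subsection{A criterion for lifting}
By a \emph{CM type} we mean a maximal torus of $G_{\qp}$ together with a cocharacter $\mu$ of it in the class $\{\mu\}$. There are finitely many CM types up to $G(\qp)$-conjugacy. Each gives an isocrystal with tensors $D_\mu$, and a set $Y_\mu$ of lattices in it. The first two parts of the next lemma follow the argument of \cite[Section 2.2]{Ki17}.

\begin{Lem}\label{Lem:Compare}
Let $T$ be a maximal torus of $I_x$, and let $\mu\in X_*(T_{\qp})$ be in the class $\{\mu\}$. Let $\operatorname{Fil}_\mu$ be the filtration of $D_x$ that it defines.
\begin{enumerate}
\item If the Galois average of $\mu$ is the Newton cocharacter, then $\operatorname{Fil}_\mu$ is the period of a point $z$ of $\cM_x$.
\item Every point $z$ with period $\operatorname{Fil}_\mu$ maps to a special point.
\item For such a point, identify $H^1_{\text{\'et}}(A_{z,C},\zp)$ with $\Lambda_0$ compatibly with tensors, so that $(T_{\qp},\mu)$ becomes a CM type. Then there is a $T$-equivariant, tensor-preserving isomorphism $D_x\simeq D_\mu$ under which the Hecke translate of $z$ with lattice $\Lambda$ reduces to $r(\Lambda)$.
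\end{enumerate}
\end{Lem}
\begin{proof}
By uniqueness of the Harder--Narasimhan filtration, weak admissibility can be tested on $T$-stable subisocrystals. The determinant of such a subisocrystal is a character of $T_{\qp}$ defined over $\qp$, so it pairs equally with $\mu$ and with its Galois average. Hence its Hodge and Newton degrees agree, and (1) follows from (A).

A point $z$ as in (2) is defined over a finite extension of $\qpbr$. Since $T$ preserves its Hodge filtration, the action of $T$ lifts to $A_z$ up to isogeny \cite[Theorem 3.15]{BO}. It preserves the prime-to-$p$ \'etale tensors, and hence the Betti tensors. Thus $T$ is identified with a maximal torus of $G$ that commutes with the Hodge structure of $A_z$. The Hodge structure then factors through $T$, which proves (2).

For (3), let $\mathbf M$ be the first $A_{\mathrm{inf}}$-cohomology of the Hecke translate with lattice $\Lambda$. By \cite[Theorems 1.8 and 4.28]{BMS}, it is the Breuil--Kisin--Fargues module attached to the pair $(\Lambda,\Xi)$, where $\Xi=H^1_{\mathrm{dR}}\otimes B^+_{\mathrm{dR}}$. Its reduction modulo $\fp$ is the Dieudonn\'e module of the special fibre.

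The lattice $\Xi$ lies between $\xi V\otimes B_{\mathrm{dR}}^+$ and $V\otimes B_{\mathrm{dR}}^+$. The quotient of the latter by $\Xi$ is isomorphic to $\operatorname{Fil}^1_\mu\otimes C$ as a representation of $T$. So $\Xi$ is the inverse image of $\ell_\mu\otimes_EC$. On the other hand $\omega M(\Lambda)\subset\Lambda\otimes A$ is a free Breuil--Kisin--Fargues module with \'etale realisation $\Lambda$, by \eqref{Eq:Frob}. It has the same $B^+_{\mathrm{dR}}$-lattice by Lemma \ref{Lem:Omega}(2). Hence $\mathbf M=\omega M(\Lambda)$.

Multiplication by $\omega^{-1}$ thus identifies $\mathbf M[1/p]$, which does not depend on $\Lambda$, with $V_A$. Modulo $\fp$ this gives an isomorphism $D_x\simeq D_\mu$ that takes the Dieudonn\'e module to $r(\Lambda)$. It respects Frobenius by \eqref{Eq:Frob}. It respects $T$ and the tensors because $\omega$ is a point of $T$, and because the crystalline tensors are the reductions of the \'etale tensors in $\mathbf M[1/p]^\otimes$.
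\end{proof}

\begin{Prop}\label{Prop:Criterion}
A point $x\in\scrS(k)$ lifts if and only if there are a CM type $\mu$ and a tensor-preserving isomorphism of isocrystals $\alpha:D_x\to D_\mu$ such that
\[
\alpha(\D_x)\in Y_\mu\qquad\text{and}\qquad\alpha^{-1}T_\mu\alpha\subset I_{x,\qp}.
\]
\end{Prop}
\begin{proof}
A special lift of $x$ comes from a point $z$ of $\cM_x$ that reduces to $\D_x$, by (A). A maximal torus $T\subset G$ through which its Hodge structure factors acts on $A_z$ up to isogeny, and so becomes a maximal torus of $I_x$. The Hodge filtration is stable under $T$, so it equals $\operatorname{Fil}_\mu$ for some $\mu\in X_*(T_{\qp})$. Lemma \ref{Lem:Compare}(3) gives $\alpha$.

Conversely, suppose that $\alpha$ is given. Every maximal torus of $I_{x,\qp}$ is conjugate to one defined over $\Q$ by an element of $I_x(\qp)$ arbitrarily close to $1$: approximate a regular element of its Lie algebra by a rational one. We may therefore assume that $\alpha^{-1}T_\mu\alpha\subset T_{\qp}$ for a maximal torus $T\subset I_x$.

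Apply Lemma \ref{Lem:Compare} to $T$ and $\alpha^{-1}\mu\alpha$. We obtain a CM type $\mu'$ and an isomorphism $\alpha':D_x\to D_{\mu'}$ such that $\alpha'^{-1}(Y_{\mu'})\subset Y_x$. The element $g=\alpha'\alpha^{-1}\in G(\qpbr)$ conjugates the reflex norm of $\mu$ to that of $\mu'$, and the Frobenius of $D_\mu$ to that of $D_{\mu'}$. It therefore commutes with $\sigma$, so that $g\in G(\qp)$ and $gY_\mu=Y_{\mu'}$. Hence $\D_x\in Y_x$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{Thm:SemiAlg}]
By Lemma \ref{Lem:Compare}(3), the map in the theorem is $g\mapsto r(g\Lambda_0)$ in the coordinates given by $D_x\simeq D_\mu$. So the first assertion follows from Theorem \ref{Thm:Local}.

The series is the integral of $w^{m(g)}$ over the semi-algebraic set $\{g\in G(\qp):r(g\Lambda_0)=y\}$. Here $m(g)$ is the distance from $g\Lambda_0$ to $\Lambda_0$, and the Haar measure gives $U_p$ volume one. By Denef's theorem \cite{De}, such an integral, over a semi-algebraic set and with a semi-algebraic exponent, is rational in $w$.
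\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Decide}]
Enumerate maximal tori of $G$ until every regular semisimple element of $\operatorname{Lie}G(\qp)$ is $G(\qp)$-conjugate into one of their Lie algebras. This is a first-order condition, and it eventually holds. We thus obtain a finite list that contains every CM type up to conjugacy. For each $\mu$ in it, list the pairs $(y,T_\mu)$ with $y$ in the finite set of Corollary \ref{Cor:List}. The group $Z_\mu(\qp)$ acts on $D_\mu$ and commutes with $T_\mu$, so part 1 follows from Proposition \ref{Prop:Criterion} and (C).

For part 2 we use the notation of Section \ref{Sec:Input}. After enlarging $q=p^m$, we may assume that the eigenvalues of $\gamma$ generate a torsion-free group, and that $m$ is divisible by the integer $f$ of each CM type. Then all powers of $\gamma$ have the same centraliser.

Fix a pair $(y,T_\mu)$ in the list. Choose $i\ge2$ so large that
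\[
\Gamma=Z_\mu(\qpbr)\cap(1+p^i\End\breve\Lambda_0)
\]
fixes $y$. This group is the exponential of a Lie lattice defined over $\zp$, so Lang's theorem holds in it for each power of $\sigma$. The stabiliser of $y$ in $Z_\mu(\qp)$ lies in $\GL(y\cap V)$, so we can compute an integer $c\ge1$ such that the $c$-th power of each of its elements lies in $\Gamma$. We claim that $(y,T_\mu)$ satisfies the condition of part 1 for $x$ if and only if there is an element $g$ with
\begin{equation}\label{Eq:Decide}
g\in G(\Q_{q^c}),\qquad g\breve\Lambda_0=y,\qquad gb\,\sigma(g)^{-1}\in\Gamma\,\sigma(\bar t).
\end{equation}
This is a first-order sentence, so the claim proves part 2.

Suppose that \eqref{Eq:Decide} holds. Write $gb\sigma(g)^{-1}=h\sigma(h)^{-1}\sigma(\bar t)$ with $h\in\Gamma$. Then $\alpha=h^{-1}g$ is an isomorphism $D_x\to D_\mu$ that takes $\D_x$ to $y$. The torus $\alpha^{-1}T_\mu\alpha=g^{-1}T_\mu g$ commutes with $b\sigma$ and with $\sigma^{mc}$, and hence with $\gamma^c$.

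Conversely, let $\alpha\in G(\qpbr)$ be an isomorphism as in part 1. From $\alpha(b\sigma)^m\alpha^{-1}=\Phi^m$ we get
\[
\sigma^m(\alpha)=\epsilon\alpha,\qquad\text{where }\epsilon=\rho(\pi)^{-m/f}\alpha\gamma\alpha^{-1}.
\]
The element $\epsilon$ commutes with $\Phi$ and with $T_\mu$, so it lies in $Z_\mu(\qp)$. Moreover $\epsilon y=\sigma^m(y)=y$, so $\epsilon^c\in\Gamma$. Choose $h\in\Gamma$ with $\sigma^{mc}(h)^{-1}h=\epsilon^c$. Then $g=h\alpha$ satisfies \eqref{Eq:Decide}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Refined}]
\textbf{Part 1.} Let $Z$ be a connected component of $X_x$. Its tube in the generic fibre $\cM_{x,C}$ is open and closed, and it is non-empty by flatness. Let $Z'\subset\cM_{x,C}$ be the set of points having a Hecke translate in this tube. Hecke correspondences are finite \'etale, so $Z'$ is a union of connected components. The images of $Z'$ and of its complement under the period map are therefore open and disjoint, and (B) gives $Z'=\cM_{x,C}$.

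By (D) and Lemma \ref{Lem:Compare}, there is a point of $\cM_{x,C}$ all of whose Hecke translates map to special points. One of these translates reduces into $Z$.

\textbf{Part 2.} If $\dim X_x=0$, then $Y_x=X_x(k)$ by part 1. For the converse, apply Proposition \ref{Prop:Criterion} to the points of the isogeny class. Together with Lemma \ref{Lem:FiniteImage}, it shows that $Y_x$ lies in finitely many $J_x(\qp)$-orbits. Each orbit meets a bounded set of lattices in a finite set, because stabilisers are open and bounded subsets of $J_x(\qp)$ are relatively compact. If $\dim X_x>0$, then some bounded subset of $X_x(k)$ is infinite, and so $Y_x\ne X_x(k)$.

\textbf{Part 3.} There are finitely many Newton strata, so we may fix the isocrystal with tensors $D$, and its automorphism group $J$. By \cite{RZ}, we can choose identifications $D_x\simeq D$ for which the lattices $\D_x$ form a bounded set. Let $x\in\scrS(\F_{p^m})$ have Frobenius endomorphism $\gamma$. The constants below depend on neither $x$ nor $m$.

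Fix representatives for the finitely many conjugacy classes of maximal tori of $J$. By (C) we can write $\gamma=j\gamma_0j^{-1}$ with $j\in J(\qp)$ and $\gamma_0\in T_0(\qp)$, for a representative $T_0$ that is conjugate into $I_{x,\qp}$. For each $T_0$ that occurs in this way, (D) and Lemma \ref{Lem:Compare} give a CM type $\mu$ and an isomorphism $\alpha:D\to D_\mu$ with $\alpha^{-1}T_\mu\alpha\subset T_0$. Fix a lattice $y_0\in\alpha^{-1}(Y_\mu)$. By (C) and Proposition \ref{Prop:Criterion}, we have $jy_0\in Y_x$ for \emph{every} $j\in J(\qp)$ with $j\gamma_0j^{-1}=\gamma$. It remains to find such a $j$ of size $p^{O(m)}$, where size refers to the entries of $j^{\pm1}$.

The algebra $\qp[\gamma_0]$ is one of the finitely many subalgebras of the \'etale algebra $\qp[T_0(\qp)]$. Fix an integral generator $s_0$ of each of them. The element $s=js_0j^{-1}$ lies in the maximal order of $\qp[\gamma]$. The minimal polynomial of $\gamma$ is separable, has integer coefficients, and has roots of absolute value $p^{m/2}$. So its discriminant $\Delta$ is a non-zero integer of absolute value $p^{O(m)}$. Since $\Delta s\in\zp[\gamma]$ preserves $\D_x$, the entries of $s$ have $p$-adic absolute value $p^{O(m)}$.

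The stabiliser of $s_0$ in $J$ contains $T_0$, so its orbit under $J(\qp)$ is closed. Hence the points of this orbit of norm at most $p^i$ can all be reached by elements $j$ of size at most $p^{\phi(i)}$, for a least integer $\phi(i)\ge0$. The function $\phi$ is definable in $\qp$. It is therefore definable in the ordered group $\Z$, see \cite{De}, and so it grows at most linearly. We can thus take $j$ of size $p^{O(m)}$ with $js_0j^{-1}=s$, and this equation implies $j\gamma_0j^{-1}=\gamma$.

The lattice $jy_0\in Y_x$ is now within distance $O(m)$ of $\D_x$. Multiplying the corresponding quasi-isogeny by a power of $p$, we obtain an isogeny of degree $q^{O(1)}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} J. Ax and S. Kochen, \emph{Diophantine problems over local fields II}, Amer. J. Math. 87 (1965).
\bibitem{BFLS} S. Bardin, A. Finkel, J. Leroux and Ph. Schnoebelen, \emph{Flat acceleration in symbolic model checking}, ATVA 2005, Lecture Notes in Comput. Sci. 3707.
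\bibitem{BO} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983).
\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem{Br} C. Breuil, \emph{Repr\'esentations semi-stables et modules fortement divisibles}, Invent. Math. 136 (1999).
\bibitem{CCO} C.-L. Chai, B. Conrad and F. Oort, \emph{Complex multiplication and lifting problems}, Math. Surveys Monogr. 195, 2014.
\bibitem{DvHKZ} P. Daniels, P. van Hoften, D. Kim and M. Zhang, \emph{On a conjecture of Pappas and Rapoport}, arXiv:2403.19771.
\bibitem{DOR} J.-F. Dat, S. Orlik and M. Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Tracts in Math. 183, 2010.
\bibitem{De} J. Denef, \emph{On the evaluation of certain $p$-adic integrals}, S\'eminaire de th\'eorie des nombres, Paris 1983--84, Progr. Math. 59, 1985.
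\bibitem{GLX} I. Gleason, D. G. Lim and Y. Xu, \emph{The connected components of affine Deligne--Lusztig varieties}, arXiv:2208.07195.
\bibitem{GL} I. Gleason and J. Louren\c{c}o, \emph{On the connectedness of $p$-adic period domains}, arXiv:2210.08625.
\bibitem{GHN} U. G\"ortz, X. He and S. Nie, \emph{Fully Hodge--Newton decomposable Shimura varieties}, Peking Math. J. 2 (2019).
\bibitem{HNY} X. He, S. Nie and Q. Yu, \emph{Zero-dimensional affine Deligne--Lusztig varieties}, arXiv:2402.15310.
\bibitem{vH} P. van Hoften, \emph{Mod $p$ points on Shimura varieties of parahoric level}, with an appendix by R. Zhou, arXiv:2010.10496.
\bibitem{IIK} K. Ito, T. Ito and T. Koshikawa, \emph{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, arXiv:1809.09604.
\bibitem{Jing} T. Jing, \emph{Strong CM lifting problem}, PhD thesis, University of Pennsylvania, 2014.
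\bibitem{Kir} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes 31, Princeton, 1984.
\bibitem{Ki06} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. 253, 2006.
\bibitem{Ki17} M. Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. 30 (2017).
\bibitem{KLSS} M. Kisin, Y. H. J. Lam, A. N. Shankar and P. Srinivasan, \emph{Finiteness of reductions of Hecke orbits}, arXiv:2109.05147.
\bibitem{KMPS} M. Kisin, K. Madapusi Pera and S. W. Shin, \emph{Honda--Tate theory for Shimura varieties}, Duke Math. J. 171 (2022).
\bibitem{KR} M. Kisin and W. Ren, \emph{Galois representations and Lubin--Tate groups}, Doc. Math. 14 (2009).
\bibitem{KZ} M. Kisin and R. Zhou, \emph{Independence of $\ell$ for Frobenius conjugacy classes attached to abelian varieties}, arXiv:2103.09945.
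\bibitem{La} G. Laffaille, \emph{Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e}, Bull. Soc. Math. France 108 (1980).
\bibitem{LR} R. P. Langlands and M. Rapoport, \emph{Shimuravariet\"aten und Gerben}, J. Reine Angew. Math. 378 (1987).
\bibitem{Mac} A. Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symbolic Logic 41 (1976).
\bibitem{Oort} F. Oort, \emph{CM-liftings of abelian varieties}, J. Algebraic Geom. 1 (1992).
\bibitem{PR} G. Pappas and M. Rapoport, \emph{$p$-adic shtukas and Shimura varieties}, Camb. J. Math. 12 (2024).
\bibitem{RZ} M. Rapoport and Th. Zink, \emph{A finiteness theorem in the Bruhat--Tits building: an application of Landvogt's embedding theorem}, Indag. Math. 10 (1999).
\bibitem{Rob} A. Robinson, \emph{Complete theories}, North-Holland, 1956.
\bibitem{SW} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, 2020.
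\bibitem{Z} R. Zhou, \emph{Mod $p$ isogeny classes on Shimura varieties with parahoric level structure}, Duke Math. J. 169 (2020).
\end{thebibliography}
\end{document}
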